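\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mznb}{\overline{\mathrm{M}}_{0,n}}
\newcommand{\Mzn}{\mathrm{M}_{0,n}}

\begin{document}

\title{A short proof of the structure theorem for extremal assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon, Summers, von Albade, and Xie described the extremal assignments of genus zero, which index the modular compactifications of $\Mzn$, as unions of atomic ones. We give a short, self-contained proof of their structure theorem. An atomic assignment is defined by one inequality between set partitions, and extremality is checked along a single edge. The proof also gives a simpler criterion for a union of atomic assignments to be extremal.
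\end{abstract}

\maketitle

\section{Introduction}

Stable $n$-labeled trees index the boundary strata of the moduli space $\Mznb$ of stable pointed rational curves. By a theorem of Smyth (\cite{Smy13}), they also control every other modular compactification of $\Mzn$. Each one is obtained by contracting a chosen set of components of every stable curve. The admissible choices are the \emph{extremal assignments}: rules which select a proper subset of the vertices of each tree, compatibly with contraction of edges (Definition \ref{def:extremal}).

In \cite{MSvAX18}, Moon, Summers, von Albade, and Xie classified these rules by means of set partitions. The purpose of this note is to give a simpler proof of their classification.

\subsection{Structure theorem of extremal assignments}

Given some vertices of some trees, one would like to know whether an extremal assignment can select all of them, and which other vertices it is then forced to select. The smallest extremal assignment selecting one given vertex is called \emph{atomic}. Below, $Q \le P$ means that $P$ refines $Q$. The relation $\preceq$ and tight upper bounds are recalled in Definition \ref{def:order}.

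\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Atomic extremal assignments of order $n$ are in bijection with set partitions $P$ of $[n]$ such that $3 \le |P| \le n-1$.
\item Every extremal assignment is a finite union of atomic ones.
\item Let $Z_{1}, \dots, Z_{k}$ be atomic, with set partitions $P_{1}, \dots, P_{k}$. The following are equivalent.
\begin{enumerate}
\item The union $Z_{1} \cup \dots \cup Z_{k}$ is extremal.
\item If $Q \preceq P_{i}$ and $Q' \preceq P_{j}$ have a tight upper bound $R$, then $R \le P_{\ell}$ for some $\ell$.
\item If a set partition $R$ of $[n]$ consists of blocks of $P_{i}$ and blocks of $P_{j}$, then $R \le P_{\ell}$ for some $\ell$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Without condition (c), this is \cite[Theorem 1.2]{MSvAX18}. Condition (c) appears to be new. It mentions neither $\preceq$ nor upper bounds, and it holds trivially when $k = 1$.

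\subsection{Comparison with earlier work}

The original proof constructs an atomic assignment as a union of auxiliary assignments, each defined by the existence of a contraction onto a star. The axioms are verified for it, and then a second time for unions (\cite[Proposition 6.5, Theorem 6.10]{MSvAX18}). Both verifications use induction on the fibers of a contraction, with cases according to how assigned subtrees meet. A further reduction shows that a union does not cover a whole tree.

Here we attach a set partition $P_{v}$ to every vertex $v$, and define the atomic assignment of $P$ by the inequality $P_{v} \le P$. The axioms are then verified once, by cutting blocks at the two ends of one edge. Assigned subtrees never enter the argument, and the atomic case needs no proof of its own.

Several ingredients come from earlier work. Encoding stars by set partitions, contracting a tree onto a star, and splitting the central vertex are all used in \cite[Section 6]{MSvAX18}. Alternating degenerations with contractions goes back to \cite{Smy13}. The partition $P_{v}$ and the insertion of an edge are standard; see for instance \cite[Section 9.3]{GLRS26}. Condition (c) is a labeled, one-step relative of the replacements of integer partitions in \cite[Section 9]{MSvAX18}. For assignments supported on rational tails, Blankers and Bozlee gave a description by simplicial complexes in every genus (\cite[Lemma 4.15]{BB22}). Our proofs do not rely on any of the cited results.

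\subsection{Structure of the paper}

Section \ref{sec:preliminaries} contains the definitions and one observation on edges. Theorem \ref{thm:main} is proved in Section \ref{sec:structure}. Section \ref{sec:applications}, which is not needed for the proof, illustrates the use of condition (c).

\subsection*{Notation}

\begin{itemize}
\item We fix $n \ge 3$ and put $[n] := \{1, \dots, n\}$.
\item A set partition is always one of $[n]$, and is regarded as its set of blocks. Thus $R \subset P \cup P'$ says that each block of $R$ is a block of $P$ or of $P'$.
\item The \emph{complete} partition is the one with $n$ blocks.
\item Statement numbers in \cite{MSvAX18} refer to the arXiv version.
\end{itemize}

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Set partitions}

\begin{definition}\label{def:order}
Let $P, Q, Q', R$ be set partitions.
\begin{enumerate}
\item We write $Q \le P$ if every block of $Q$ is a union of blocks of $P$.
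\item We write $Q \preceq P$ if $Q \le P$ and no block of $Q$ is a union of two or more singleton blocks of $P$.
\item We call $R$ a \emph{tight upper bound} of $Q$ and $Q'$ if $Q \le R$, $Q' \le R$, and $R \subset Q \cup Q'$.
\end{enumerate}
\end{definition}

If $\cA$ is a set of disjoint nonempty subsets of $[n]$, let $\overline{\cA}$ be the set partition obtained by adding the uncovered labels, if there are any, as a single block. Note that $\cA \subset P$ implies $\overline{\cA} \le P$.

\subsection{Graph theoretic notation}

A \emph{stable $n$-labeled tree} is a finite tree whose leaves are labeled bijectively by $[n]$ and whose internal vertices have valence at least three. Trees are taken up to isomorphism preserving labels. By a \emph{vertex} we mean an internal one, and $V(G)$ is the set of vertices of $G$. An edge is \emph{internal} if it joins two vertices. A \emph{contraction} $\pi : G \rightsquigarrow G'$ collapses a set of internal edges. It induces a surjection $V(G) \to V(G')$, also denoted by $\pi$.

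\begin{definition}
The \emph{branches} at $v \in V(G)$ are the connected components of $G - v$. Their label sets form the \emph{branch partition} $P_{v}$.
\end{definition}

Stability gives $|P_{v}| \ge 3$, and shows that a branch containing a vertex carries at least two labels. So $P_{v}$ is complete exactly when $V(G) = \{v\}$.

Every $P$ with $|P| \ge 3$ is the branch partition of the central vertex of a \emph{star} $G_{P}$. To build it, join the central vertex to the leaf $i$ for each singleton block $\{i\}$, and to a new vertex carrying the leaves in $B$ for each larger block $B$.

\begin{lemma}\label{lem:edge}
Let $w \in V(G')$.
\begin{enumerate}
\item If $\pi : G \rightsquigarrow G'$ has $\pi^{-1}(w) = \{v\}$, then $P_{v} = P_{w}$.
\item If $\pi : G \rightsquigarrow G'$ has $\pi^{-1}(w) = \{u, v\}$, then there is a decomposition $P_{w} = \cA \sqcup \cB$ with $P_{u} = \overline{\cA}$ and $P_{v} = \overline{\cB}$.
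\item Every decomposition $P_{w} = \cA \sqcup \cB$ with $|\cA|, |\cB| \ge 2$ arises as in (2).
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing an edge inside a branch does not change the labels of that branch. This gives (1). For (2), let $\cA$ consist of the label sets of the branches at $u$ not containing $v$, and define $\cB$ symmetrically (Figure \ref{fig:edge}). For (3), replace $w$ by an edge $uv$, and attach the branches in $\cA$ to $u$ and those in $\cB$ to $v$. The new tree is stable because $|\cA|, |\cB| \ge 2$.
\end{proof}

\begin{figure}[!ht]
\begin{tikzpicture}[scale=0.6]
\draw[thick] (-1.3,1) -- (0,0) -- (-1.3,-1);
\draw[thick] (0,0) -- (2,0) -- (3.3,0);
\draw[thick] (3.3,1) -- (2,0) -- (3.3,-1);
\fill (0,0) circle (4pt);
\fill (2,0) circle (4pt);
\node at (0.1,-0.6) {$u$};
\node at (1.9,-0.6) {$v$};
\node at (-1.8,0) {$\cA$};
\node at (3.9,0) {$\cB$};
\node at (5.7,0) {$\rightsquigarrow$};
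\draw[thick] (8,1) -- (9.3,0) -- (8,-1);
\draw[thick] (9.3,0) -- (10.6,0);
\draw[thick] (10.6,1) -- (9.3,0) -- (10.6,-1);
\fill (9.3,0) circle (4pt);
\node at (9.3,-0.7) {$w$};
\node at (7.5,0) {$\cA$};
\node at (11.2,0) {$\cB$};
\end{tikzpicture}
\caption{Branches before and after collapsing an edge}
\label{fig:edge}
\end{figure}

\subsection{Extremal assignments}

\begin{definition}\label{def:extremal}
An \emph{assignment} $Z$ of order $n$ consists of a subset $Z(G) \subset V(G)$ for each stable $n$-labeled tree $G$. The elements of $Z(G)$ are said to be \emph{assigned}. We call $Z$ \emph{extremal} if
\begin{itemize}
\item[(Z1)] $Z(G) \ne V(G)$ for all $G$;
\item[(Z2)] for all $\pi : G \rightsquigarrow G'$ and $w \in V(G')$, we have $w \in Z(G')$ if and only if $\pi^{-1}(w) \subset Z(G)$.
\end{itemize}
Unions and inclusions of assignments are understood tree by tree.
\end{definition}

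\begin{definition}
Let $G$ have at least two vertices and let $v \in V(G)$. The \emph{atomic} extremal assignment generated by $(G, v)$ is the smallest extremal assignment in which $v$ is assigned.
\end{definition}

We will prove that it exists and depends only on $P_{v}$. Hence it makes no difference to allow only central vertices of stars, as in \cite[Definition 6.2]{MSvAX18}.

\section{Structure theorem for extremal assignments}\label{sec:structure}

For a family $\cF$ of set partitions, write $R \le \cF$ if $R \le P$ for some $P \in \cF$. Define
\[
	Z_{\le P}(G) := \{v \in V(G) \;|\; P_{v} \le P\}, \qquad
	Z_{\le \cF} := \bigcup_{P \in \cF} Z_{\le P}.
\]
Thus $Z_{\le \cF}$ assigns $v$ exactly when $P_{v} \le \cF$.

\begin{lemma}\label{lem:down}
If $Z$ is extremal and $v \in Z(G)$, then $P_{v}$ is not complete and $Z_{\le P_{v}} \subset Z$.
\end{lemma}

\begin{proof}
Collapse all internal edges not incident to a given vertex $x$. The result is the star $G_{P_{x}}$, and $x$ is the only preimage of its central vertex. By (Z2), whether $x$ is assigned therefore depends only on $P_{x}$, and we may speak of assigned partitions. The star of the complete partition has one vertex, so this partition is not assigned, by (Z1).

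Let $P$ be assigned, with $|P| \ge 4$. Write $P = \cA \sqcup \cB$, where $\cB$ consists of any two blocks. By Lemma \ref{lem:edge}(3) and (Z2), $\overline{\cA}$ is assigned, and $\overline{\cA}$ is $P$ with these two blocks merged. Every $Q \le P_{v}$ with $|Q| \ge 3$ is reached from $P_{v}$ by such merges.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\cF$ be a family of set partitions, none of them complete. The following are equivalent.
\begin{itemize}
\item[(a)] $Z_{\le \cF}$ is extremal.
\item[(b)] For all $P, P' \in \cF$, every tight upper bound $R$ of partitions $Q \preceq P$ and $Q' \preceq P'$ satisfies $R \le \cF$.
\item[(c)] For all $P, P' \in \cF$, every set partition $R \subset P \cup P'$ satisfies $R \le \cF$.
\end{itemize}
\end{proposition}

\begin{proof}
\textsf{Step 1.} (c) implies (a).

Condition (Z2) is preserved under composition of contractions, so it suffices to check it when one edge $uv$ is collapsed to a vertex $w$. At the other vertices it holds by Lemma \ref{lem:edge}(1). Write $P_{w} = \cA \sqcup \cB$ with $P_{u} = \overline{\cA}$ and $P_{v} = \overline{\cB}$. Since $P_{u}, P_{v} \le P_{w}$, if $w$ is assigned then so are $u$ and $v$.

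Conversely, suppose that $\overline{\cA} \le P$ and $\overline{\cB} \le P'$ with $P, P' \in \cF$. Cut each member of $\cA$ into blocks of $P$, and each member of $\cB$ into blocks of $P'$. This produces a set partition $R \subset P \cup P'$ with $P_{w} \le R$. By (c), $R \le \cF$, so $w$ is assigned.

If all vertices of some tree were assigned, then by (Z2) so would be the vertex of the one-vertex tree. Its branch partition is complete, so this is impossible, and (Z1) holds.

\smallskip
\textsf{Step 2.} (a) implies (b).

Since $R$ is tight, we can write $R = \cA \sqcup \cB$ with $\cA \subset Q$ and $\cB \subset Q'$. Then $\overline{\cA} \le P$ and $\overline{\cB} \le P'$. If $\cA$ or $\cB$ has at most one member, then $R$ equals $\overline{\cB}$ or $\overline{\cA}$, and we are done. Otherwise Lemma \ref{lem:edge}(3) splits the central vertex of $G_{R}$ into two vertices with branch partitions $\overline{\cA}$ and $\overline{\cB}$. Both are assigned, so the central vertex is assigned by (Z2). That is, $R \le \cF$.

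\smallskip
\textsf{Step 3.} (b) implies (c).

We may assume that $R \not\le P$ and $R \not\le P'$. Write $R = \cA \sqcup \cB$ with $\cA \subset P$ and $\cB \subset P'$. Then $R$ is a tight upper bound of $\overline{\cA} \le P$ and $\overline{\cB} \le P'$. The only block of $\overline{\cA}$ that can lie outside $P$ is $\bigcup \cB$. It is not a union of singleton blocks of $P$, since otherwise $R \le P$. Hence $\overline{\cA} \preceq P$. By symmetry $\overline{\cB} \preceq P'$, and (b) gives $R \le \cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $3 \le |P| \le n-1$. The only set partition contained in $P$ is $P$ itself, so $Z_{\le P}$ is extremal by Proposition \ref{prop:criterion}. It assigns every vertex $v$ with $P_{v} = P$. By Lemma \ref{lem:down}, it is contained in every extremal assignment that assigns such a $v$. Thus the atomic assignment generated by $(G, v)$ exists and equals $Z_{\le P_{v}}$. Every $P$ occurs, for the central vertex of $G_{P}$, and $P$ is recovered from $Z_{\le P}$ as the finest branch partition of an assigned vertex.

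(2) By Lemma \ref{lem:down}, an extremal assignment $Z$ is the union of the atomic assignments $Z_{\le P_{v}}$, where $v$ ranges over its assigned vertices. There are only finitely many set partitions. (The empty assignment is the empty union.)

(3) Apply Proposition \ref{prop:criterion} to $\cF = \{P_{1}, \dots, P_{k}\}$.
\end{proof}

\begin{remark}
Step 2 uses only $Q \le P$ and $Q' \le P'$. In Step 3, the assumption on $R$ forces $P \ne P'$ and $|\cA|, |\cB| \ge 2$. So Theorem \ref{thm:main} remains true if $\preceq$ is replaced by $\le$, or if (b) is imposed only for $i \ne j$ and $|Q|, |Q'| \ge 3$.
\end{remark}

\begin{remark}
Atomic assignments are easy to draw. In a tree $G$, join any two labels in a common block of $P$ by a path. Then $Z_{\le P}(G)$ is the set of vertices missed by all these paths.
\end{remark}

\section{Applications}\label{sec:applications}

Condition (c) also shortens some later combinatorial arguments of \cite{MSvAX18}. We give three instances.

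\subsection{The smallest extremal assignment}

The following is a variant of \cite[Algorithm 6.13]{MSvAX18} with no search over coarser partitions.

\begin{algorithm}
Let $v_{i} \in V(G_{i})$ for $1 \le i \le k$.
\begin{enumerate}
\item Start with $\cF = \{P_{v_{1}}, \dots, P_{v_{k}}\}$.
\item While there are $P, P' \in \cF$ and a set partition $R \subset P \cup P'$ with $R \not\le \cF$, add $R$ to $\cF$.
\item If $\cF$ now contains the complete partition, no extremal assignment assigns all the $v_{i}$. Otherwise $Z_{\le \cF}$ is the smallest one that does.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
The loop ends by finiteness. Each added $R$ has at least three blocks, since otherwise $R \le P$ or $R \le P'$. If the final family does not contain the complete partition, then $Z_{\le \cF}$ is extremal by (c).

Now let $Z$ be any extremal assignment that assigns all the $v_{i}$, and let $\cE$ be the family of its assigned partitions. By Lemma \ref{lem:down}, $Z = Z_{\le \cE}$ and no member of $\cE$ is complete. Condition (c) for $\cE$ shows that $\cF \subset \cE$ at every stage. Hence no member of $\cF$ is complete, and $Z_{\le \cF} \subset Z$.
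\end{proof}

\subsection{Smooth extremal assignments}

For $2 \le |A| \le n-2$, let $T_{A}$ be the set partition whose only non-singleton block is $A$. These are the branch partitions of the two-vertex trees. The next statement underlies the correspondence with intersecting families in \cite[Section 7]{MSvAX18}.

\begin{corollary}
For a family $\cH$ of such sets $A$, the union $\bigcup_{A \in \cH} Z_{\le T_{A}}$ is extremal if and only if any two members of $\cH$ meet.
\end{corollary}

\begin{proof}
If $A \cap B = \emptyset$, then $T_{A} \cup T_{B}$ contains the complete partition, so (c) fails. If $i \in A \cap B$ and $R \subset T_{A} \cup T_{B}$, then the block of $R$ containing $i$ is $A$ or $B$. So $R \le T_{A}$ or $R \le T_{B}$.
\end{proof}

\subsection{$S_{n}$-invariant extremal assignments}

The \emph{shape} of a set partition is the integer partition formed by its block sizes. Let $\cI$ be a family of integer partitions of $n$, each with at least $3$ and at most $n-1$ parts, and let $\cF$ consist of all set partitions with shape in $\cI$. By the proof of Theorem \ref{thm:main}(2), every $S_{n}$-invariant extremal assignment is $Z_{\le \cF}$ for such an $\cF$. We obtain a one-step form of the criterion in \cite[Section 9]{MSvAX18}.

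\begin{corollary}
The assignment $Z_{\le \cF}$ is extremal if and only if, for all $p, p' \in \cI$, every partition of $n$ obtained by joining a submultiset of $p$ to a submultiset of $p'$ is refined by a member of $\cI$.
\end{corollary}

\begin{proof}
If $P, P'$ have shapes $p, p'$, then the shape of any $R \subset P \cup P'$ is obtained in this way. Conversely, given the two submultisets, realize them by a set partition $R = \cA \sqcup \cB$, and extend $\cA$ and $\cB$ to set partitions of shapes $p$ and $p'$. Finally, $R \le \cF$ exactly when a member of $\cI$ refines the shape of $R$. So the stated condition is (c).
\end{proof}

\end{document}
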